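\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}

\title[Zoll spheres with $L>2D$]{A short proof of the
Balacheff--Croke--Katz theorem on Zoll spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Balacheff, Croke and Katz found Zoll deformations of the round
$2$-sphere whose shortest closed geodesic is longer than twice the
diameter.  We give a short proof of their theorem, under a weaker
hypothesis on the odd function that generates the deformation.  The
weaker hypothesis holds for the polynomial~$x^3+y^5$, which takes the
place of their construction by generic point configurations and bump
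functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Zoll deformations and half-circle integrals}

For a Riemannian metric~$g$ on~$S^2$, let~$D=D(g)$ be the diameter and
let~$L=L(g)$ be the least length of a nonconstant closed geodesic.
C.~Croke \cite{Cr} showed that~$L\leq 9D$, and work of M.~Maeda
\cite{Ma}, A.~Nabutovsky and R.~Rotman \cite{NR}, and S.~Sabourau
\cite{Sa} lowered the constant to~$4$.  The round sphere has~$L=2D$,
and it was conjectured in \cite{NR} that~$L\leq 2D$ always holds.
F.~Balacheff, C.~Croke and M.~Katz \cite{BCK} disproved the
conjecture.  Our purpose is to simplify their proof.

Their examples are Zoll metrics, by which we mean metrics whose unit
speed geodesics are all periodic with least period~$2\pi$.  Such a
metric has~$L=2\pi$, so the problem is to make~$D<\pi$.  Let~$g_0$ be
the round metric of the unit sphere~$S^2\subset\R^3$.  A {\em
variation in the direction~$f$\/} is a smooth family of
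metrics~$g_t=\Psi_t g_0$ with~$\Psi_0=1$
and~$\partial_t\Psi_t|_{t=0}=f$.  As in \cite{BCK}, the Zoll metrics
are supplied by V.~Guillemin \cite{Gu}; see also
\cite[Chapter~4]{Be}.

\begin{theorem}[Guillemin]
\label{guillemin}
Let~$f$ be a smooth function on~$S^2$ which is odd, that
is,~$f(-p)=-f(p)$.  Then there is a variation in the direction~$f$
consisting of Zoll metrics.
\end{theorem}

The behavior of the diameter is governed by the integrals of~$f$ over
great half-circles.  For~$p\in S^2$ put~$U_p=\{v\in S^2 \mid \langle
p,v\rangle=0\}$.  This circle is both the set of unit tangent vectors
at~$p$ and the equator with pole~$p$.  The integral of~$f$ over the
half-circle from~$p$ to~$-p$ through~$v\in U_p$ is
\begin{equation}
\label{integral}
I_p(v)=\int_0^\pi f(p\cos s+v\sin s)\,ds.
\end{equation}

\begin{definition}
A smooth odd function~$f$ is {\em nondegenerate\/} if there is no
point~$p\in S^2$ for which~$I_p:U_p\to\R$ is the restriction of a
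linear form on~$\R^3$.
\end{definition}

\begin{theorem}
\label{main}
If~$f$ is nondegenerate, then every variation~$g_t$ by Zoll metrics in
the direction~$f$ has~$L(g_t)>2D(g_t)$ for all small~$t>0$.  The
function~$f(x,y,z)=x^3+y^5$ is nondegenerate.
\end{theorem}

By Theorem~\ref{guillemin}, there are therefore smooth Zoll metrics
with~$L>2D$ arbitrarily~$C^\infty$-close to~$g_0$.  In particular,
$L/D$ does not have a local maximum at~$g_0$, even among Zoll metrics.

Theorem~\ref{main} contains \cite[Theorem~1.4]{BCK}.  That theorem has
the same conclusion, and assumes that the odd function~$f$ is {\em
amply negative\/}: for every~$p$ there are~$u,v,w\in U_p$
and~$a,b,c>0$ such that~$au+bv+cw=0$ and~$I_p$ is negative at each
of~$u,v,w$.  Such a function is nondegenerate, because a linear~$I_p$
would give
\[
0=aI_p(u)+bI_p(v)+cI_p(w)<0.
\]

The plan of deforming the round metric by Guillemin's theorem, the
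half-circle integrals, and the use of once-broken geodesics to bound
distances all come from \cite{BCK}.  The argument there admits only
broken geodesics of round length at most~$\pi$.  This leads to ample
negativity, and Sections~4 and~5 of \cite{BCK} are spent building a
function with that property.  We admit the broken geodesics in all
directions and keep the first order term of their length.  That term
is odd in the direction, so it is negative somewhere unless it
vanishes identically.  It is then enough to rule out an identity,
which can be done by looking at the degree of a polynomial.  The
construction of amply negative functions is no longer needed, and we
neither use nor reprove it.

The two assertions of Theorem~\ref{main} are proved in
Sections~\ref{diameter} and~\ref{existence}.  Section~\ref{explicit}
is a supplement, not needed for the theorem.  It shows that if the
Zoll property is not required, one obtains an explicit counterexample
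without Guillemin's theorem.

\section{Diameter along a nondegenerate variation}
\label{diameter}

Let~$g_t=\Psi_tg_0$ be any variation in the direction of an odd
function~$f$, and write~$\ell_t$ and~$d_t$ for length and distance in
the metric~$g_t$.  Since~$\sqrt{\Psi_t}=1+\frac t2 f+O(t^2)$ uniformly
on~$S^2$, we have
\begin{equation}
\label{length}
\ell_t(\sigma)=\ell_0(\sigma)+\frac t2\int_\sigma f\,ds_0+O(t^2)
\end{equation}
uniformly over paths~$\sigma$ with~$\ell_0(\sigma)\leq 3\pi$,
where~$ds_0$ is round arclength.  Since~$f$ is odd, the
substitution~$s\mapsto\pi-s$ in \eqref{integral} gives
\begin{equation}
\label{odd}
I_p(-v)=-I_p(v).
\end{equation}

\begin{proposition}
\label{decrease}
If~$f$ is nondegenerate, there is a constant~$c>0$ such
that~$D(g_t)\leq\pi-ct$ for all small~$t>0$.
\end{proposition}

\begin{proof}
Otherwise there are a sequence of values~$t\to0^+$ and
points~$p_t,q_t$ with
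\[
d_t(p_t,q_t)\geq\pi-o(t).
\]
Applying \eqref{length} to a shortest round arc between these points,
we get~$d_0(p_t,q_t)\geq\pi-O(t)$, that is,~$d_0(-p_t,q_t)=O(t)$.
Hence
\[
q_t=-p_t+t\xi_t
\]
with~$\xi_t\in\R^3$ bounded.  Pass to a subsequence along
which~$p_t\to p$ and~$\xi_t\to\xi$.

Fix any~$v\in U_p$, and choose~$v_t\in U_{p_t}$ with~$v_t\to v$.
Let~$\sigma_t$ be the shortest round arc from~$p_t$ to~$v_t$, followed
by the shortest round arc from~$v_t$ to~$q_t$.  As~$\langle
q_t,v_t\rangle=t\langle\xi_t,v_t\rangle$, its round length is
\[
\ell_0(\sigma_t)=\frac\pi2+\arccos\bigl(t\langle\xi_t,v_t\rangle\bigr)
=\pi-t\langle\xi,v\rangle+o(t).
\]
The two arcs converge smoothly to the quarter-circles from~$p$ to~$v$
and from~$v$ to~$-p$, so~$\int_{\sigma_t}f\,ds_0\to I_p(v)$.  Thus
\eqref{length} yields
\[
\pi-o(t)\leq d_t(p_t,q_t)\leq\ell_t(\sigma_t)
=\pi+\frac t2\bigl(I_p(v)-2\langle\xi,v\rangle\bigr)+o(t).
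\]
It follows that~$I_p(v)\geq2\langle\xi,v\rangle$ for every~$v\in U_p$.
By \eqref{odd}, replacing~$v$ by~$-v$ gives the opposite inequality.
So~$I_p(v)=2\langle\xi,v\rangle$ on~$U_p$, contrary to nondegeneracy.
\end{proof}

If the metrics~$g_t$ are Zoll, we obtain~$L(g_t)=2\pi>2D(g_t)$ for
small~$t>0$.  This is the first assertion of Theorem~\ref{main}.

\section{Existence of nondegenerate functions}
\label{existence}

\begin{proposition}
\label{example}
The odd function~$f(x,y,z)=x^3+y^5$ is nondegenerate.
\end{proposition}

\begin{proof}
Write~$p=(p_1,p_2,p_3)$ and~$v=(v_1,v_2,v_3)$, and expand the
integrand of \eqref{integral} by the binomial formula.  Terms with an
odd power of~$\cos s$ integrate to zero, and the others give
\[
I_p(v)=\tfrac{16}{15}v_2^5+\tfrac83p_2^2v_2^3+2p_2^4v_2
+\tfrac43v_1^3+2p_1^2v_1 .
\]
Parametrize~$U_p$ by an angle~$\theta$.  Every linear form restricts
on~$U_p$ to a function~$r\cos(\theta-\theta_0)$, so it suffices to see
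that the trigonometric polynomial~$I_p$ has degree greater than~$1$.

If~$p\neq(0,\pm1,0)$, the linear form~$v_2$ does not vanish
identically on~$U_p$.  The first term then has degree exactly~$5$, and
the others have degree at most~$3$.  If~$p=(0,\pm1,0)$, we
take~$v=(\cos\theta,0,\sin\theta)$ and
find~$I_p(v)=\frac43\cos^3\theta$, which has degree~$3$.
\end{proof}

The proof of Theorem~\ref{main} is complete.

\begin{remark}
At~$p=(0,1,0)$ the function~$I_p$ is negative only on an open
semicircle, so~$x^3+y^5$ is not amply negative.  The hypothesis of
Theorem~\ref{main} is therefore strictly weaker than that of
\cite[Theorem~1.4]{BCK}.
\end{remark}

\section{An explicit metric}
\label{explicit}

I.~Adelstein and F.~Vargas Pallete \cite[Section~4]{AV} point out that
the examples of \cite{BCK} are not constructive.  Since
Proposition~\ref{decrease} does not use the Zoll property, an explicit
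example follows once we know that~$L$ does not decrease to first order
in an odd direction.  We check this with Fenchel's theorem \cite{Fe},
which says that a smooth closed regular curve in~$\R^3$ has total
curvature at least~$2\pi$.  For earlier work on the behavior of~$L$
under deformations of the round metric, see \cite{Ba} and \cite{AB}.

\begin{proposition}
Every variation in the direction of an odd function~$f$
satisfies~$L(g_t)\geq2\pi-O(t^2)$.  Consequently, the metric
\[
\bigl(1+t(x^3+y^5)\bigr)\,g_0
\]
has~$L>2D$ for all small~$t>0$.
\end{proposition}

\begin{proof}
We need only consider nonconstant closed geodesics~$\gamma$ of~$g_t$
with~$\ell_t(\gamma)\leq2\pi$.  These
satisfy~$\ell_0(\gamma)\leq2\pi+O(t)$; here and below the estimates
are uniform in~$\gamma$.  Parametrize~$\gamma$ by round arclength, and
let~$n$ be its round unit normal in~$S^2$.  The geodesic equation
of~$\Psi_tg_0$ reads
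\[
\gamma''+\gamma=\kappa n,\qquad
\kappa=\tfrac12\,\partial_n\log\Psi_t=O(t).
\]
The curvature of~$\gamma$ in~$\R^3$
is~$\sqrt{1+\kappa^2}=1+O(t^2)$, so Fenchel's theorem
gives~$\ell_0(\gamma)\geq2\pi-O(t^2)$.  In
particular~$\ell_0(\gamma)=2\pi+O(t)$.  By variation of constants,
\[
\gamma(s)=\gamma(0)\cos s+\gamma'(0)\sin s+O(t)
\qquad\text{for } 0\leq s\leq3\pi .
\]
The odd function~$f$ has integral zero over every great circle,
so~$\int_\gamma f\,ds_0=O(t)$.  Now \eqref{length}
gives~$\ell_t(\gamma)=\ell_0(\gamma)+O(t^2)\geq2\pi-O(t^2)$, which
proves the first claim.

For the displayed metric, Propositions~\ref{decrease}
and~\ref{example} then give~$L-2D\geq2ct-O(t^2)$, which is positive
for small~$t>0$.
\end{proof}

\end{document}
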